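\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\xs}{x^\star}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pds}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\argmin}{argmin}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

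\title{On the Worst-Case Complexity of Quasi-Newton Methods:\\ BFGS Is No Faster than Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case iteration complexity of the BFGS method on smooth strongly convex problems. For every large condition number $\kappa$, we construct an objective in four variables on which BFGS, started from the identity matrix, needs $\Omega(\kappa\log(1/\varepsilon))$ iterations to reduce the distance to the minimizer by the factor $\varepsilon$. This matches the known upper bound and is the complexity of gradient descent. At every iteration the unit step is the exact minimizer along the search line and satisfies the strong Wolfe conditions. Thus BFGS is not an accelerated method, and its complexity is not polynomial in the dimension and $\log(\kappa/\varepsilon)$. The lower bound extends to the DFP and SR1 methods with exact line search, and to BFGS forward--backward splitting with an $\ell_1$ penalty or box constraints. The proof steers a periodic BFGS run along a snowflake curve drawn on a locally convex hypersurface.
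\end{abstract}

\noindent\textbf{Key words.} quasi-Newton, BFGS, forward--backward splitting, lower bounds, convex interpolation.

\smallskip
\noindent\textbf{AMS subject classifications.} 65K05, 90C25, 90C53, 90C60.

\section{Introduction}

Ill-conditioning is the main obstacle for first-order methods in convex optimization. Quasi-Newton methods respond by learning a metric from gradient differences, and in practice they are often far faster than gradient descent. The metric has a price. It must be stored and updated, and when the objective has a non-smooth term, a proximal mapping must be evaluated in it.

Becker, Fadili and Ochs \cite{BFO} lowered this price by a proximal calculus for low-rank modified metrics. Yet the rates they proved for their zero-memory methods are no better than the rate of plain forward--backward splitting. They remarked that an improvement should be expected only from a metric that approximates second-order information. The standard candidate is the full BFGS metric. With exact line search, BFGS minimizes a strongly convex quadratic in $N$ variables within $N$ steps, whatever the conditioning, and it is eventually superlinear on sufficiently smooth strongly convex functions. Its best global guarantee in terms of the condition number, however, is still that of gradient descent.

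This leaves a basic question. Does learning the metric improve the worst-case dependence on the condition number, at least when the number of iterations is much larger than the dimension? We show that for BFGS it does not, already in dimension four.

\subsection{Problem statement}

We equip $\R^N$ with the Euclidean inner product and norm. For $0<\mu<L$, let $\Fc_{\mu,L}$ be the class of $\mu$-strongly convex functions on $\R^N$ with $L$-Lipschitz gradient, and let $\kappa=L/\mu$. We consider
\begin{equation}\tag{$\mathsf P$}\label{eq:P}
\min_{x\in\R^N}\ F(x):=f(x)+h(x),
\end{equation}
where $f\in\Fc_{\mu,L}$ and $h$ is proper, convex and lower semicontinuous. The minimizer is denoted by $\xs$. For a symmetric positive definite matrix $B$ we set
\[
\prox^B_h(x)=\argmin_z\ h(z)+\tfrac12\pds{z-x}{B(z-x)} .
\]
The \emph{complexity} of a method is the worst-case number of iterations it needs to reach $\norm{x_k-\xs}\le\varepsilon\norm{x_0-\xs}$. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

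\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is the lower bound $\Omega(\kappa\log(1/\varepsilon))$ for the unmodified BFGS method in every dimension $N\ge4$. Together with the known upper bound, it determines the complexity of BFGS with a Wolfe line search up to a constant factor (Corollary~\ref{cor:tight}). For comparison, accelerated gradient methods need $O(\sqrt\kappa\log(\kappa/\varepsilon))$ iterations, and in dimension four the ellipsoid method needs $O(\log(\kappa/\varepsilon))$. To our knowledge, no lower bound growing like a power of $\kappa$ was known for BFGS in any fixed dimension.

We then extend the lower bound to \eqref{eq:P} with the usual polyhedral terms $h$, to the DFP and SR1 updates, and, over any finite horizon, to $C^\infty$ objectives (Corollary~\ref{cor:ext}). The main tool is a local controllability theorem for the BFGS recursion (Proposition~\ref{prop:steer}).

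\subsection{Paper organization}

Section~\ref{sec:alg} states the algorithm and the main theorem and reviews the literature. Section~\ref{sec:runs} treats BFGS as a control system. Section~\ref{sec:constr} builds the objective, and Section~\ref{sec:ext} contains the upper bound and the extensions. The longer proofs are collected in the appendices.

\section{BFGS forward--backward splitting}\label{sec:alg}

\subsection{The algorithm}

Algorithm~\ref{alg:bfgs} is the quasi-Newton forward--backward scheme with the full BFGS metric. For $h=0$ it is the classical BFGS method.

\begin{algorithm}[h]
\caption{BFGS forward--backward splitting for \eqref{eq:P}}\label{alg:bfgs}
\begin{algorithmic}[1]
\REQUIRE $x_0\in\R^N$ and $B_0=\Id$
\FOR{$k=0,1,2,\dots$}
\STATE $g_k\leftarrow\nabla f(x_k)$ and $p_k\leftarrow\prox_h^{B_k}(x_k-B_k^{-1}g_k)-x_k$; stop if $p_k=0$
\STATE Choose a step length $t_k$
\STATE $s_k\leftarrow t_kp_k$,\quad $x_{k+1}\leftarrow x_k+s_k$,\quad $y_k\leftarrow\nabla f(x_{k+1})-g_k$
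\STATE $B_{k+1}\leftarrow B_k-\dfrac{B_ks_ks_k^\top B_k}{\pds{B_ks_k}{s_k}}+\dfrac{y_ky_k^\top}{\pds{y_k}{s_k}}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

For $h=0$, a \emph{Wolfe line search} tries $t_k=1$ first and accepts a step as soon as
\begin{equation}\label{eq:wolfe}
f(x_{k+1})\le f(x_k)+c_1\pds{g_k}{s_k},\qquad \pds{g_{k+1}}{s_k}\ge c_2\pds{g_k}{s_k},
\end{equation}
where $0<c_1\le1/2$ and $c_1<c_2<1$ are fixed.

\begin{theorem}[Lower bound for BFGS]\label{thm:main}
There are absolute constants $c,C,\kappa_0>0$ with the following property. For all $N\ge4$ and $\kappa\ge\kappa_0$, there exist $\mu\le1\le L=\kappa\mu$, a function $f\in\Fc_{\mu,L}$ and a point $x_0\neq\xs$ such that Algorithm~\ref{alg:bfgs} with $h=0$ and $t_k\equiv1$ satisfies, for all $k\ge0$,
\begin{equation}\label{eq:perfect}
\pds{g_{k+1}}{s_k}=0,\qquad f(x_{k+1})\le f(x_k)+\tfrac12\pds{g_k}{s_k},
\end{equation}
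and
\begin{equation}\label{eq:lower}
\norm{x_k-\xs}\ \ge\ c\,e^{-Ck/\kappa}\,\norm{x_0-\xs}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:analysis}.

\begin{remark}
By \eqref{eq:perfect}, the same iterates are produced by exact line search, by Armijo backtracking from $t_k=1$ with $c_1\le1/2$, and by weak or strong Wolfe line searches. Moreover $\pds{y_k}{s_k}=\pds{B_ks_k}{s_k}$. Hence Powell's damping is never triggered, and self-scaling by the factor $\pds{y_k}{s_k}/\pds{B_ks_k}{s_k}$ has no effect. Any other prescribed multiple of the identity can serve as $B_0$ after rescaling $f$.
\end{remark}

\subsection{Relation to prior work}

\paragraph{Proximal quasi-Newton methods.}
Schemes like Algorithm~\ref{alg:bfgs} are studied in \cite{LSS,BFO}. The zero-memory SR1 and BFGS methods of \cite{BFO} come with a contraction factor $1-\Theta(\kappa^{-2})$. Stronger global guarantees are known for methods that add regularization \cite{WFO} or extragradient steps (see \cite{MP} and its references). They assume a Lipschitz Hessian and do not concern the classical method.

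\paragraph{Upper bounds for BFGS.}
Global convergence on convex functions is due to Powell \cite{Powell}, and the trace--determinant potential to Byrd and Nocedal \cite{BN}. Jin, Jiang and Mokhtari \cite{JJM} derived the explicit factor $1-\Theta(1/\kappa)$ under \eqref{eq:wolfe}. Ding, Jin, Yang and Zhou \cite{DJYZ} obtained a rate of order $1/k$ without strong convexity. The explicit superlinear rates of \cite{RN,JJM} apply in a neighborhood, or after a delay, that depends on the regularity of the Hessian. Corollary~\ref{cor:ext}(iii) shows that the delay cannot be bounded in terms of $N$ and $\kappa$ alone.

\paragraph{Lower bounds and counterexamples.}
The classical lower bound of order $\sqrt\kappa\log(1/\varepsilon)$ for first-order methods requires the dimension to grow with the number of iterations \cite{NY}. BFGS can fail on non-convex functions \cite{Dai,Masc}, and Xie \cite{Xie} recently showed that it can fail on non-smooth convex ones. For smooth strongly convex functions, Liu, Li and Wen \cite{LLW} proved that its $Q$-order can equal one, in an example that still converges superlinearly. The result closest in spirit to ours is the non-acceleration of the heavy-ball method \cite{GTD}.

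\paragraph{Sources of the technique.}
Prescribing a symmetric BFGS run and fitting a function to it afterwards is the approach of \cite{Dai,Masc}. The unit steps in Dai's example are also exact, and we borrow his word ``perfect''. We fit the function by the interpolation theorem of \cite{THG}. The use of a fractal arc comes from Whitney's function that is not constant on a connected set of critical points \cite{Whitney}, and our arc is a standard snowflake \cite{Assouad}. The second-order open mapping argument in Appendix~\ref{app:steer} follows a familiar pattern from control theory \cite[Chapter~20]{AS}.

\section{A calculus of perfect runs}\label{sec:runs}

We first forget the objective and regard each new gradient as a control.

\subsection{Preliminaries}

\begin{definition}[Perfect run]
A \emph{state} is a triple $Z=(x,g,B)$ with $x,g\in\R^N$, $g\ne0$, and $B$ symmetric positive definite. Put $s=-B^{-1}g$ and $d=-\pds gs>0$. A \emph{perfect step} leads from $Z$ to a state $(x_+,g_+,B_+)$ such that
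\begin{equation}\label{eq:step}
x_+=x+s,\qquad \pds{g_+}{s}=0,\qquad B_+=B+\frac{yy^\top-gg^\top}{d},\quad\text{where } y=g_+-g .
\end{equation}
A \emph{perfect run} is a sequence of states linked by perfect steps.
\end{definition}

Since $\pds ys=\pds{Bs}{s}=d$, the matrix $B_+$ is the BFGS update of $B$. It is positive definite, and $\det B_+=\det B\cdot\pds ys/\pds{Bs}s=\det B$.

Let $A$ be an invertible affine map with linear part $DA$, and let $\nu>0$. The transformation
\begin{equation}\label{eq:action}
(x,g,B)\mapsto\big(Ax,\ \nu(DA)^{-\top}g,\ \nu(DA)^{-\top}B(DA)^{-1}\big)
\end{equation}
preserves perfect steps and multiplies $d$ by $\nu$. When $\nu=|\det DA|^{2/N}$ we denote it by $Z\mapsto A\cdot Z$. This is an action of the affine group, and it preserves $\det B$.

\subsection{A periodic run in the plane}

Our building block travels along a parabola and never speeds up. We use coordinates $(\xi,\zeta)$ and the map
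\[
P(\xi,\zeta)=(\xi+1,\ \zeta+\xi+\tfrac12),
\]
which preserves the parabola $\zeta=\xi^2/2$.

\begin{proposition}[Planar run]\label{prop:planar}
There are a perfect run $\bar Z_k=(\bar x_k,\bar g_k,\bar B_k)$, $k\in\mathbb Z$, in $\R^2$ and numbers $\bar f_k$ such that:
\begin{enumerate}
\item $\bar Z_{k+3}=P\cdot\bar Z_k$, and the $\zeta$-component of $\bar g_k$ is negative;
\item $D_k:=\bar f_k-\bar f_{k+1}$ has period three, and $D_k>\bar d_k/2$;
\item $\bar e_{kj}:=\bar f_j-\bar f_k-\pds{\bar g_k}{\bar x_j-\bar x_k}\ge1/6$ whenever $j\ne k$.
\end{enumerate}
\end{proposition}

The run is given explicitly in Appendix~\ref{app:planar}. Item (iii) says that its data are compatible with convexity, with a margin.

\subsection{Steering the run}

Write points of $\R^4$ as $(\xi,\zeta,w)$ with $w\in\R^2$. We embed the planar run by padding $\bar x_k$ and $\bar g_k$ with zeros and replacing $\bar B_k$ by $\bar B_k\oplus\Id$. The map $P$ leaves $w$ unchanged. Small changes of the gradients can now produce any small affine displacement of the whole state, including the matrix.

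\begin{proposition}[Local controllability]\label{prop:steer}
There is an integer $q\ge1$ with the following property. Let $\Uc$ be any neighborhood of $(\bar Z_0,\dots,\bar Z_{3q})$. For every affine map $A$ of $\R^4$ that is close enough to $P^q$, the set $\Uc$ contains a perfect run from $\bar Z_0$ to $A\cdot\bar Z_0$.
\end{proposition}

See Appendix~\ref{app:steer} for the proof. We fix $q$ from now on.

\section{A worst-case objective}\label{sec:constr}

Here is the idea. We want steps of length about $\ell$ that lower the objective by about $\ell^2$, where $\ell^2\asymp1/\kappa$. About $\ell^{-2}$ such steps must fit into a bounded region, so the path has to be folded. Suppose it lies on a convex hypersurface to which the gradients are nearly normal. Two points at distance $\Delta$ then leave a margin of order $\Delta^2$ in the convexity inequality. Points that are $j$ steps apart should therefore be at distance $\gtrsim\ell\sqrt j$. A snowflake curve of dimension two has this property, and it fits into a hypersurface of $\R^4$. To continue forever, we let the hypersurface spiral into the minimizer.

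\subsection{Construction}\label{sec:build}

There are three small parameters $\ell$, $\eta$ and $\omega\in(0,1/10]$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend on none of them.

\paragraph{The hypersurface.}
Define a one-parameter group of linear maps of $\R^2\times\R^2$ by
\[
S_u=e^{-u}\left(\begin{pmatrix}\cos\omega u&-\omega\sin\omega u\\ \omega^{-1}\sin\omega u&\cos\omega u\end{pmatrix}\oplus\Id\right),\qquad u\in\R .
\]
Its generator is bounded uniformly in $\omega$, and
\begin{equation}\label{eq:Sbounds}
\det S_u=e^{-4u},\qquad \norm{S_u}\lesssim(1+|u|)e^{-u},\qquad \norm{S_u}\le\omega^{-1}e^{-u}.
\end{equation}
For $v\in\R^2$ with $\norm v\le1/10$, let $r=(1-\norm v^2)^{1/2}$ and
\[
X(u,v)=S_u(r,0,v),\qquad \nn(v)=(r,1/r,v),\qquad H_{(u,v)}(x)=1-\pds{\nn(v)}{S_{-u}x}.
\]
The affine function $H_{(u,v)}$ vanishes at $X(u,v)$ and equals $1$ at the origin. It measures the height above the tangent hyperplane at $X(u,v)$.

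\begin{lemma}\label{lem:spiral}
With $t=u'-u$,
\[
H_{(u,v)}\big(X(u',v')\big)\gtrsim
\begin{cases}
t^2+\norm{v'-v}^2&\text{if } |t|\le10,\\
1&\text{if } t\ge10,\\
|t|e^{|t|}&\text{if } -1/\omega\le t\le-10.
\end{cases}
\]
\end{lemma}

\paragraph{The curve.}
Put $\tau_0=\log\ell$ and $\rho(\tau)=\ell(1+e^{-\tau})$. On $[\tau_0,\infty)$, the speed $\rho$ decreases from $1+\ell$ to $\ell$. The fast initial part will allow us to start from the identity matrix. A dot denotes differentiation in $\tau$.

\begin{lemma}\label{lem:curve}
There is an integer $M\ge2$ such that for every $\ell=M^{-J}$, $J\ge1$, there is a smooth curve $\gamma=(u,v):[\tau_0,\infty)\to\R\times\R^2$ with $\norm v\le1/10$ and
\begin{enumerate}
\item $\norm{\dot\gamma}\asymp\rho$ and $\norm{\ddot\gamma}\lesssim\rho$;
\item $|u(\tau)-\ell^2\tau|\le3$;
\item $\norm{\gamma(\tau')-\gamma(\tau)}^2\gtrsim\min\{1,\tau'-\tau\}\,\min\{1,\int_\tau^{\tau'}\rho^2\}$ for $\tau<\tau'$.
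\end{enumerate}
\end{lemma}

\paragraph{Moving charts.}
Along this curve, set
\[
Y_\tau(x)=S_{-u(\tau)}\big(x-X(\gamma(\tau))\big),\qquad H_\tau=H_{\gamma(\tau)}=-\pds{\nn(v(\tau))}{Y_\tau}.
\]
After magnification, every short piece of the curve looks like the parabola of Section~\ref{sec:runs}.

\begin{lemma}\label{lem:chart}
For $0<\eta\le1$ there are invertible affine maps $C_\tau=(\xi_\tau,\zeta_\tau,w_\tau)$ of $\R^4$ and numbers $K_\tau\asymp\rho^2$ such that, with $\rho$ and $u$ evaluated at $\tau$:
\begin{enumerate}
\item $\zeta_\tau=H_\tau/(\eta^2K_\tau)$, and $\eta\rho\,\norm{(\xi_\tau(x),w_\tau(x))}\lesssim\norm{Y_\tau(x)}\lesssim\eta\rho\,\norm{C_\tau(x)}$ for all $x$;
\item $|\det DC_\tau|\asymp e^{4u}(\eta\rho)^{-5}$;
\item $C_\tau\circ C_{\tau+q\eta}^{-1}=P^q+O(\eta)$.
\end{enumerate}
\end{lemma}

The three lemmas are proved in Appendices~\ref{app:spiral}--\ref{app:chart}.

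\paragraph{The run.}
Let $\tau_n=\tau_0+nq\eta$ and $A_n=C_{\tau_n}\circ C_{\tau_{n+1}}^{-1}$. Choose a neighborhood $\Uc$ as in Proposition~\ref{prop:steer}. If $\eta$ is small enough, depending only on $\Uc$, then for each $n\ge0$ there is a perfect run $(\hat Z^n_0,\dots,\hat Z^n_{3q})\in\Uc$ from $\bar Z_0$ to $A_n\cdot\bar Z_0$. Transform it by \eqref{eq:action}, with the map $C_{\tau_n}^{-1}$ and the factor
\begin{equation}\label{eq:nu}
\nu_n=\big(\eta\ell\,|\det DC_{\tau_n}|\big)^{-1/2}\asymp\eta^2\,\big(\Lambda e^{-2u}\rho^2\big)(\tau_n),\qquad \Lambda:=(\rho/\ell)^{1/2}\ge1 .
\end{equation}
Call the result \emph{block} $n$. Since $C_{\tau_n}^{-1}\circ A_n=C_{\tau_{n+1}}^{-1}$ and $\nu_n|\det DA_n|^{1/2}=\nu_{n+1}$, each block ends in the state where the next one begins. The blocks therefore form an infinite perfect run $(x_k,g_k,B_k)_{k\ge0}$.

Index $k$ belongs to block $n(k)=\lfloor k/(3q)\rfloor$. We assign the function values and the minimizer by
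\[
f_k=\sum_{j\ge k}\nu_{n(j)}D_j,\qquad (x_\infty,g_\infty,f_\infty)=(0,0,0).
\]
The series converges by \eqref{eq:nu} and Lemma~\ref{lem:curve}(ii).

\subsection{Complexity analysis}\label{sec:analysis}

\begin{proposition}\label{prop:interp}
One can choose $\Uc$, $\eta$, $\omega$ and $c_*\in(0,1/2]$, all independent of $\ell$, such that
\begin{equation}\label{eq:interp}
e_{kj}:=f_j-f_k-\pds{g_k}{x_j-x_k}\ \ge\ c_*\big(\norm{x_j-x_k}^2+\ell^2\norm{g_j-g_k}^2\big)
\end{equation}
for all $j,k\in\{0,1,\dots\}\cup\{\infty\}$. Moreover, $B_0$ has condition number at most $1/c_*$, and for all finite $k$,
\begin{equation}\label{eq:extra}
f_k-f_{k+1}\ge d_k/2,\qquad \norm{x_k}\ge c_*e^{-\ell^2k}\norm{x_0}>0 .
\end{equation}
\end{proposition}

See Appendix~\ref{app:interp} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:interp} and Lemma~\ref{lem:THG}, some $\tilde f\in\Fc_{c_*,\,1/(c_*\ell^2)}$ has value $f_k$ and gradient $g_k$ at $x_k$ for every $k\le\infty$. Its minimizer is $0$. The perfect run is thus the unit-step BFGS run for $\tilde f$ from $(x_0,B_0)$, and it satisfies \eqref{eq:perfect}.

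Put $f=\tilde f\circ B_0^{-1/2}$. By affine invariance, the run for $f$ from $B_0^{1/2}x_0$ and the identity matrix has the iterates $B_0^{1/2}x_k$. The condition number of $f$ is at most $c_*^{-3}\ell^{-2}$, and
\[
\norm{B_0^{1/2}x_k}\ge c_*^{3/2}e^{-\ell^2k}\norm{B_0^{1/2}x_0}.
\]
Given $\kappa\ge\kappa_0:=c_*^{-3}M^2$, take the largest $J$ with $c_*^{-3}M^{2J}\le\kappa$. Then $f\in\Fc_{\mu,\kappa\mu}$ for some $\mu$, and $\ell^2\le\kappa_0/\kappa$. This gives \eqref{eq:lower}. In the new variables $\pds{y_0}{s_0}=\norm{s_0}^2$, so $\mu\le1\le L$.

For $N>4$, add the term $\frac\mu2\norm{x'}^2$ in the remaining variables $x'$ and start at $x'=0$. The iterates keep $x'=0$.
\end{proof}

\section{Tightness and extensions}\label{sec:ext}

\subsection{The matching upper bound}

The following estimate is due to Jin, Jiang and Mokhtari \cite{JJM}. We recall its short proof in Appendix~\ref{app:upper} to make clear that it needs no second derivatives.

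\begin{proposition}\label{prop:upper}
Let $h=0$ and $f\in\Fc_{\mu,L}$ with $\mu\le1\le L$. Under \eqref{eq:wolfe}, for all $k\ge N\log\kappa$,
\[
f(x_k)-f(\xs)\le\exp\Big(-\frac{2c_1(1-c_2)}{e}\,\frac k\kappa\Big)\big(f(x_0)-f(\xs)\big).
\]
\end{proposition}

\begin{corollary}[Complexity of BFGS]\label{cor:tight}
Let $\kappa$ be large enough, $4\le N\le\kappa$ and $0<\varepsilon\le1/\kappa$. Over all $f\in\Fc_{\mu,L}$ with $\mu\le1\le L=\kappa\mu$, the complexity of BFGS with any Wolfe line search is
\[
\Theta\big(\kappa\log(1/\varepsilon)\big),
\]
with constants that depend only on $c_1$ and $c_2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} forces $k\ge(\kappa/C)\log(c/\varepsilon)$. Since $f(x)-f(\xs)$ lies between $\frac\mu2\norm{x-\xs}^2$ and $\frac L2\norm{x-\xs}^2$, Proposition~\ref{prop:upper} gives the upper bound $O(N\log\kappa+\kappa\log(\kappa/\varepsilon))$.
\end{proof}

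\subsection{Other objectives and other updates}

\begin{corollary}\label{cor:ext}
Let $N\ge4$. After adjusting $c$, $C$ and $\kappa_0$, the following statements hold.
\begin{enumerate}
\item Let $h$ be affine on some open ball, as are the $\ell_1$-norm and the indicators of an orthant or of a box with non-empty interior. For every $\kappa\ge\kappa_0$ there are $f$ with condition number at most $\kappa$ and $x_0\neq\xs$ for which Algorithm~\ref{alg:bfgs} satisfies \eqref{eq:lower}, both with unit steps and with exact line search on $F$.
\item For $h=0$, the lower bound \eqref{eq:lower} also holds for the DFP and SR1 methods started from the identity, with exact minimization over the whole search line. All their matrices are well defined and non-singular.
\item If \eqref{eq:perfect} and \eqref{eq:lower} are required only for $k\le\bar k$, where $\bar k$ is arbitrary, then $f$ can be chosen of class $C^\infty$.
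\item For every $k\ge1$ there are a convex $f$ with $L$-Lipschitz gradient and a point $x_0\ne\xs$ such that the BFGS run satisfies \eqref{eq:perfect} and $f(x_k)-f(\xs)\ge cL\norm{x_0-\xs}^2/k$.
\end{enumerate}
\end{corollary}

See Appendix~\ref{app:ext} for the proof.

\section{Conclusions}

The full BFGS metric does not improve the worst-case dependence of gradient descent, or of forward--backward splitting, on the condition number. This is so in dimension four, with exact line searches and exact scaled proximal mappings. Any proof of a global advantage must therefore use more about the objective than $N$ and $\kappa$, or change the method.

The example is adversarial and its constants are not explicit, so it says nothing about typical instances. Dimensions two and three remain open. The theorem also does not cover limited-memory updates, which lack the affine invariance used here. It would be interesting to know whether they obey the same lower bound with constants independent of the memory.

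\appendix

\section{Elements from convex analysis}

\begin{lemma}[Interpolation]\label{lem:THG}
Let $L\ge2\mu>0$, and let $(x_k,g_k,f_k)$ be a countable family such that, for all $j,k$,
\[
e_{kj}:=f_j-f_k-\pds{g_k}{x_j-x_k}\ge\mu\norm{x_j-x_k}^2+L^{-1}\norm{g_j-g_k}^2 .
\]
Then some $f\in\Fc_{\mu,L}$ satisfies $f(x_k)=f_k$ and $\nabla f(x_k)=g_k$ for all $k$.
\end{lemma}

\begin{proof}
By \cite[Theorem~4]{THG}, a finite family has such an interpolant if and only if, for all $j,k$,
\[
e_{kj}\ge\frac{\mu\norm{x_j-x_k}^2+L^{-1}\norm{g_j-g_k}^2-2(\mu/L)\pds{g_j-g_k}{x_j-x_k}}{2(1-\mu/L)} .
\]
Our hypothesis implies this, because $\pds{g_j-g_k}{x_j-x_k}=e_{kj}+e_{jk}\ge0$. Interpolate an exhausting sequence of finite subfamilies. By the Arzel\`a--Ascoli theorem, a subsequence of the interpolants converges locally uniformly together with the gradients. Its limit is the required function.
\end{proof}

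\section{Proofs of Section~\ref{sec:runs}}

\subsection{Proof of Proposition~\ref{prop:planar}}\label{app:planar}

We omit the bars. Let $\theta=(7+\sqrt{97})/4=4.212214\ldots$ and $\varphi=3/(1+\theta)=0.575571\ldots$, so that $\varphi\theta=3-\varphi$ and $(2-\varphi)\theta=6$. Define sequences of period three by the following table.
\[
\begin{array}{c|cccccc}
k&\lambda_k&\delta_k&a_k&\beta_k&d_k&D_k\\\hline
0&3&1&\theta&-\varphi&3\theta&15/2\\
1&2&-3&-2/\theta&-\theta/2&12/\theta&5/2\\
2&\varphi&\theta&3\varphi&2/(\varphi\theta)&3\varphi^2\theta&4
\end{array}
\]
The two relations between $\theta$ and $\varphi$ give
\begin{equation}\label{eq:ids}
(\lambda_{k+1}-\lambda_k)\delta_{k+1}=\lambda_k\delta_k,\quad
\lambda_{k+2}=\beta_k(\lambda_{k+1}-\lambda_k),\quad
d_k=\lambda_k\delta_ka_k,\quad d_{k+2}=\beta_k^2d_k .
\end{equation}
Starting from $m_0=0$, $x_0=0$ and $f_0=0$, define for all $k\in\mathbb Z$
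\[
m_{k+1}=m_k+\delta_k,\quad g_k=\lambda_k(m_k,-1),\quad s_k=a_k(1,m_{k+1}),\quad x_{k+1}=x_k+s_k,\quad f_{k+1}=f_k-D_k .
\]

\emph{The run is perfect.} We have $\pds{g_{k+1}}{s_k}=0$ and $\pds{g_k}{s_k}=-d_k$. With $y_k=g_{k+1}-g_k$, the first two identities in \eqref{eq:ids} say that $g_{k+2}=\beta_ky_k$. In particular $\pds{y_{k-1}}{s_k}=0$. Since $\delta_{k-1}\neq0$, the matrix
\begin{equation}\label{eq:Bplanar}
B_k=\frac{y_{k-1}y_{k-1}^\top}{d_{k-1}}+\frac{g_kg_k^\top}{d_k}
\end{equation}
is positive definite, and $B_ks_k=-g_k$. By the last identity in \eqref{eq:ids}, its first term equals $g_{k+1}g_{k+1}^\top/d_{k+1}$. Hence $B_{k+1}=B_k+(y_ky_k^\top-g_kg_k^\top)/d_k$.

\emph{Items (i) and (ii).} We have $(d_0,d_1,d_2)\approx(12.637,\,2.849,\,4.186)$, which gives (ii). Further, $(m_0,m_1,m_2,m_3)=(0,1,-2,\theta-2)$, and the points $x_k=(\xi_k,\zeta_k)$ begin with
\[
x_1\approx(4.21221,\,4.21221),\qquad x_2\approx(3.73740,\,5.16183),\qquad x_3\approx(5.46412,\,8.98169).
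\]
Since $m_{k+3}=m_k+m_3$, we get $Z_{k+3}=\tilde P\cdot Z_k$ for $\tilde P(\xi,\zeta)=x_3+(\xi,\zeta+m_3\xi)$. Both $\xi_3$ and $m_3$ are positive. For a suitable $b\in\R$, the change of variables $(\xi,\zeta)\mapsto(\xi/\xi_3,\,(\zeta+b\xi)/(m_3\xi_3))$ conjugates $\tilde P$ to $P$. Applied through \eqref{eq:action} with $\nu=1$, it preserves the numbers $d_k$ and $e_{kj}$, the signs of the $\xi$-components of the steps, and the signs of the $\zeta$-components of the gradients. This gives (i).

\emph{Item (iii).} We work in the original variables, where
\[
x_{j+3n}=\Big(\xi_j+n\xi_3,\ \ \zeta_j+n(m_3\xi_j+\zeta_3)+\tfrac12m_3\xi_3\,n(n-1)\Big),\qquad f_{j+3n}=f_j-14n .
\]
By periodicity it suffices to consider $e_{k,j+3n}$ with $j,k\in\{0,1,2\}$ and $n\in\mathbb Z$. These are the following quadratics in $n$, with coefficients correct to within $10^{-3}$.
\begin{center}\small
\begin{tabular}{clll}
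\toprule
&$j=0$&$j=1$&$j=2$\\\midrule
$k=0$&$18.132n^2-5.187n$&$18.132n^2+22.768n+5.137$&$18.132n^2+19.617n+5.486$\\
$k=1$&$12.088n^2-19.053n+7.5$&$12.088n^2-0.416n$&$12.088n^2-2.517n+0.349$\\
$k=2$&$3.479n^2-6.019n+2.727$&$3.479n^2-0.656n+2.5$&$3.479n^2-1.260n$\\\bottomrule
\end{tabular}
\end{center}
Every vertex lies in $(-1,1)$, so only $n=-1,0,1$ need to be checked. Apart from $e_{kk}=0$, the smallest value is $e_{23}=d_2-4>0.18$. \qed

\subsection{Proof of Proposition~\ref{prop:steer}}\label{app:steer}

Let $p=3q$, and consider perfect runs of length $p$ that start at $\bar Z_0$ and stay near the planar run. The $\xi$-component of $\bar s_{k-1}$ is non-zero, so $\pds{g_k}{s_{k-1}}=0$ determines the $\xi$-component of $g_k$ from the others. These runs are therefore smoothly parametrized by the $\zeta$-components $\pi=(\pi_k)_{k=1}^p$ and the $w$-components $z=(z_k)_{k=1}^p$ of the gradients. The planar run corresponds to $(\bar\pi,0)$, and we put $z_0=0$.

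The final state lies in the manifold of states with $\det B=\det\bar B_0$. Near $\bar Z_p$, this manifold has the following coordinates:
\begin{itemize}
\item $\Pi$: the planar parts of $x$, $g$ and $B$, the last rescaled to have determinant $\det\bar B_0$;
\item $\Xi$: the $w$-parts of $x$ and $g$, and the off-diagonal $2\times2$ block of $B$;
\item $W$: the $w$-block of $B$ minus the identity.
\end{itemize}
We must show that the image of every neighborhood of $(\bar\pi,0)$ under the endpoint map $(\Pi,\Xi,W)$ is a neighborhood of $(\bar\Pi,0,0)$, the coordinates of $\bar Z_p$. We control $\Pi$ and $\Xi$ to first order and $W$ to second order.

\paragraph{Step 1: $\partial_\pi\Pi(\bar\pi,0)$ is onto for large $p$.}
For $z=0$ the run stays in the plane. The planar affine group acts transitively on planar states with a given $\det B$. Indeed, a volume-preserving map matches $x$, $B$ and the direction of $g$, and a dilation rescales $g$ alone. So every tangent vector at $\bar Z_p$ is induced by an element of the Lie algebra $\mathfrak a$ of planar affine vector fields.

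Replace $\bar g_k$ by $(1+t)\bar g_k$ in the $k$-th step. By \eqref{eq:Bplanar}, the new matrix is
\[
(\bar y_{k-1}+t\bar g_k)(\bar y_{k-1}+t\bar g_k)^\top/\bar d_{k-1}+\bar g_k\bar g_k^\top/\bar d_k .
\]
Hence the new state is $A_t\cdot\bar Z_k$, where $A_t$ fixes $\bar x_k$ and has linear part $(1+t)(\Id-t\,\bar s_{k-1}\bar g_k^\top/\bar d_{k-1})$. Continue the run by $A_t\cdot\bar Z_j$ for $j>k$. This shows that the image of $\partial_\pi\Pi$ contains the tangent vector induced by $V_k=\frac{d}{dt}A_t|_{t=0}\in\mathfrak a$, for $1\le k\le p$. It remains to show that $\mathfrak v=\operatorname{span}\{V_k:k\ge1\}$ equals $\mathfrak a$.

The linear part of $V_k$ is $\Id-\bar s_{k-1}\bar g_k^\top/\bar d_{k-1}$. Its trace is $2$, and its $(\xi,\zeta)$-entry has the sign of $a_{k-1}$. Since $a_0>0>a_1$, we obtain $\mathfrak v+\mathfrak b=\mathfrak a$, where
\[
\mathfrak b=\operatorname{span}\{\partial_\xi,\ \partial_\zeta,\ \xi\partial_\zeta,\ \xi\partial_\xi-\zeta\partial_\zeta\}
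\]
is the subspace on which the trace and this entry vanish.

The map $P$ is the time-one flow of $E=\partial_\xi+\xi\partial_\zeta$, and $\ad E$ is nilpotent. As $V_{k+3}$ is the conjugate of $V_k$ by $P$, the space $\mathfrak v$ is invariant under this conjugation. Taking the logarithm, which is a polynomial in the conjugation, we see that $\mathfrak v$ is invariant under $\ad E$. Finally,
\[
[E,\partial_\xi]=-\partial_\zeta,\quad [E,\zeta\partial_\zeta]=\xi\partial_\zeta,\quad [E,\xi\partial_\xi]=\partial_\xi-\xi\partial_\zeta,\quad [E,\zeta\partial_\xi]=\xi\partial_\xi-\zeta\partial_\zeta,
\]
so the image of $\ad E$ contains $\mathfrak b$. Thus $\ad E$ induces a map on $\mathfrak a/\mathfrak v$ that is both nilpotent and onto. Hence $\mathfrak v=\mathfrak a$.

\paragraph{Step 2: $\partial_z\Xi(\bar\pi,0)$ is onto for $p\ge8$.}
The two $w$-directions decouple in the linearization, so we treat one of them. Then $z_k$ and the position $w_k$ are scalars, and the off-diagonal part of $B_k$ is a vector $b_k\in\R^2$. Linearizing $B_ks_k=-g_k$ and \eqref{eq:step} gives
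\[
w_{k+1}-w_k+\pds{b_k}{\bar s_k}=-z_k,\qquad b_{k+1}=b_k+(z_{k+1}\bar y_k-z_k\bar g_{k+1})/\bar d_k .
\]
Encode $(w_k,b_k)$ by the affine function $\phi_k(x)=w_k+\pds{b_k}{\bar x_k-x}$ on the plane. Then $\phi_0=0$ and $\phi_{k+1}(x)-\phi_k(x)=-z_k+\pds{b_{k+1}-b_k}{\bar x_{k+1}-x}$. Up to a term proportional to $z_p$, we obtain $\phi_p=\sum_{k=1}^{p-1}z_k\psi_k$, where
\[
\psi_k(x)=\frac{\pds{\bar y_{k-1}}{\bar x_k-x}}{\bar d_{k-1}}-\frac{\pds{\bar g_{k+1}}{\bar x_{k+1}-x}}{\bar d_k}-1 .
\]
We have $\nabla\psi_1=\big(1/\bar d_1-1/(\beta_0\bar d_0)\big)\bar g_2$ with $\beta_0<0$, so the coefficient of $\zeta$ in $\psi_1$ is non-zero. Also $\psi_{k+3}=\psi_k\circ P^{-1}$. Therefore $\psi_4-\psi_1$ is a non-constant function of $\xi$ alone, and $\psi_7-2\psi_4+\psi_1$ is a non-zero constant. So $\psi_1,\psi_4,\psi_7$ span all affine functions, and $z\mapsto(w_p,b_p,z_p)$ is onto. Its kernel $\mathcal K\subset\R^p$ has codimension four.

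\paragraph{Step 3: the second-order term.}
By \eqref{eq:step}, every run satisfies exactly
\begin{equation}\label{eq:W}
W=\sum_{k=0}^{p-1}\frac{(z_{k+1}-z_k)(z_{k+1}-z_k)^\top-z_kz_k^\top}{d_k}.
\end{equation}
On scalar sequences, define the quadratic form $Q(z)=\sum_{k=0}^{p-1}\big((z_{k+1}-z_k)^2-z_k^2\big)/\bar d_k$. With $d_k$ replaced by $\bar d_k$, the matrix \eqref{eq:W} is the Gram matrix $\mathcal G(z)$, with respect to $Q$, of the two components $z^1,z^2\in\R^p$ of $z$.

Let $1\le k<p-3$. On the indicator of $\{k\}$, the form $Q$ equals $1/\bar d_{k-1}>0$. On the indicator of $\{k,\dots,k+3\}$, it equals $-1/\bar d_k-1/\bar d_{k+1}<0$. Sequences whose supports are separated by a gap are $Q$-orthogonal. For large $p$, the form $Q$ thus has at least six positive and six negative directions. Its restriction to $\mathcal K$ has at least two of each.

Choose $Q$-orthogonal vectors $z^1_\pm,z^2_\pm\in\mathcal K$ with $Q(z^i_\pm)=\pm1$, and put $\tilde z^i=z^i_++z^i_-$. Then $\mathcal G(\tilde z)=0$. Moving each $\tilde z^i$ in the direction $\sum_jR_{ij}z^j_+$ changes $\mathcal G$ at the rate $R+R^\top$. So the derivative of $\mathcal G$ at $\tilde z$ maps $\mathcal K\times\mathcal K$ onto the symmetric matrices.

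\paragraph{Step 4: openness.}
Fix $p=3q$ large enough for Steps 1--3. The map
\[
\Phi_t(\pi,z)=\big(\Pi(\pi,tz),\ t^{-1}\Xi(\pi,tz),\ t^{-2}W(\pi,tz)\big)
\]
extends smoothly to $t=0$, by \eqref{eq:W} and because $\Xi(\pi,0)=0$. We have $\Phi_0(\bar\pi,\tilde z)=(\bar\Pi,0,0)$. The derivative of $\Phi_0$ at this point is onto. Indeed, the first component depends only on $\pi$ and is a submersion by Step~1. For fixed $\pi=\bar\pi$, the other two form a submersion in $z$ by Steps 2 and~3.

By the implicit function theorem, for small $t>0$ there are points $(\pi^{(t)},z^{(t)})\to(\bar\pi,\tilde z)$ at which $\Phi_t$ is a submersion with value $(\bar\Pi,0,0)$. The endpoint map is then a submersion at $(\pi^{(t)},tz^{(t)})$, with value $\bar Z_p$. These controls tend to $(\bar\pi,0)$, so for small $t$ their run lies in the interior of $\Uc$. The endpoints of the runs in $\Uc$ therefore cover a neighborhood of $\bar Z_p=P^q\cdot\bar Z_0$ in the manifold. This neighborhood contains $A\cdot\bar Z_0$ when $A$ is close to $P^q$. \qed

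\section{Proofs of Section~\ref{sec:constr}}

\subsection{Proof of Lemma~\ref{lem:spiral}}\label{app:spiral}

Write $H=H_{(u,v)}(X(u',v'))$, $\Delta=\norm{v'-v}$ and $m(t)=\min\{t^2,|t|\}$. By definition,
\[
e^tH=e^t-rr'\cos\omega t-\pds v{v'}-\frac{r'}{r}\,\frac{\sin\omega t}{\omega}.
\]
Since $(r,v)$ and $(r',v')$ are unit vectors, $rr'+\pds v{v'}\le1-\Delta^2/2$. Since $\norm v,\norm{v'}\le1/10$, we have $|r'/r-1|\le\Delta/5$ and $\Delta\le1/5$. Considering $|t|\le1$ and $|t|\ge1$ separately gives $\Delta|t|/5\le\Delta^2/4+m(t)/25$. Hence
\[
e^tH\ge\chi(t)+\Delta^2/4-m(t)/25,\qquad \chi(t):=e^t-1-\omega^{-1}\sin\omega t .
\]
For $t\ge0$ we have $\chi(t)\ge e^t-1-t\ge m(t)/2$. For $-1/\omega\le t\le0$,
\[
\chi(t)\ge e^t-1-t-\omega^2|t|^3/6\ge m(t)/3-m(t)/6 .
\]
Thus $\chi(t)\ge m(t)/6$ and $e^tH\ge\frac34\chi(t)+\frac14\Delta^2$ for all $t\ge-1/\omega$. The three bounds follow. \qed

\subsection{Proof of Lemma~\ref{lem:curve}}

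\paragraph{The generator.}
The \emph{diamond} of the segment $[0,1]\times\{0\}\subset\R\times\R^2$ is the set $\{(u,v):\norm v\le\min\{u,1-u\}/5\}$. Diamonds of other segments are defined by similarity. In a cubic lattice of mesh $a$, the diamonds of two distinct edges can meet only at a common endpoint. If there is none, their distance is at least $4a/5$.

For large $M$ there is a self-avoiding path in $M^{-1}\mathbb Z^3$ from $(0,0)$ to $(1,0)$ with exactly $M^2$ edges, all of whose diamonds lie in the diamond of $[0,1]\times\{0\}$. To construct it, start from the straight path and replace every second edge of its middle third by a detour. The detour follows a square spiral for some number of edges in a plane $u=\mathrm{const}$, moves to the next such plane, and returns along the same spiral. There are $\asymp M$ detours, and each has room for $\asymp M^2$ edges within $\norm v\le1/20$. So we can add any even number of edges up to order $M^3$, in particular $M^2-M$. Fix such an $M$.

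\paragraph{The snowflake.}
Cut the half-line $[0,\infty)\times\{0\}$ into unit edges. Replace every edge by a lattice-aligned copy of the generator, and repeat this $J$ times in all. By the properties of diamonds, each generation is a self-avoiding lattice path. Parametrize the last one by $\sigma\ge0$, with unit time per edge. An edge of generation $j$ has length $M^{-j}$. It corresponds to a parameter interval of length $M^{2(J-j)}$, on which the path stays in its diamond.

Extend the path by $(\ell\sigma,0)$ for $\sigma\le0$, and convolve it with a fixed even smooth probability density supported in $[-1/10,1/10]$. This rounds the corners and moves points by at most $\ell/10$. The resulting curve $\Gamma$ satisfies $\norm{\Gamma'}\asymp\ell$ and $\norm{\Gamma''}\lesssim\ell$, and it stays in $\{\norm v\le1/10\}$. It is unchanged for $\sigma\le1/2$, and its first coordinate is non-negative for $\sigma\ge0$. We claim that
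\begin{equation}\label{eq:snow}
\norm{\Gamma(\sigma')-\Gamma(\sigma)}\gtrsim\min\big\{1,\ \ell(\sigma'-\sigma),\ \ell\sqrt{\sigma'-\sigma}\big\}\qquad(0\le\sigma<\sigma').
\end{equation}
For $\sigma'-\sigma\le2$, this holds because five consecutive edges have only finitely many shapes up to congruence and the scale $\ell$, and each rounded shape is a simple regular arc. Otherwise let $j\ge0$ be minimal with $\sigma'-\sigma>2M^{2(J-j)}$. The two parameters belong to non-consecutive edges of generation $j$, so the distance is at least $\frac45M^{-j}-\frac15\ell\ge\frac35M^{-j}$. Either $j=0$ or $\ell^2(\sigma'-\sigma)\le2M^{2-2j}$. This proves \eqref{eq:snow}.

\paragraph{The parametrization.}
Set $\gamma(\tau)=\Gamma(\tau-e^{-\tau})$, and let $\tau_*\in(0,1)$ be the zero of $\tau-e^{-\tau}$. The curve is straight before $\tau_*$, and $\rho\asymp\ell$ after $\tau_*$. This gives (i). Item (ii) follows from the diamonds of generation $0$ when $\tau\ge\tau_*$, and from $-2\le u\le0$ and $\ell^2|\tau|\le1$ otherwise.

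For $\tau_*\le\tau<\tau'$, item (iii) follows from \eqref{eq:snow}. For $\tau<\tau'\le\tau_*$, the distance equals $\int_\tau^{\tau'}\rho$. This is $\gtrsim\min\{1,\tau'-\tau\}\rho(\tau)$, and it is at least $\rho(\tau)^{-1}\int_\tau^{\tau'}\rho^2$. Multiplying these two bounds gives (iii).

Finally let $\tau<\tau_*<\tau'$. Then $\gamma(\tau_*)=0$ and $\norm{\gamma(\tau')-\gamma(\tau)}^2\ge\norm{\gamma(\tau)}^2+\norm{\gamma(\tau')}^2$. If both subintervals have length at least $1$, add their estimates. If not, the integral of $\rho^2$ over the shorter one is $\lesssim$ that over the longer one, and the estimate for the longer one suffices. \qed

\subsection{Proof of Lemma~\ref{lem:chart}}\label{app:chart}

Let $G$ be the generator of $S_u$, and put
\[
T=S_{-u}\tfrac{d}{d\tau}X(\gamma(\tau))=\dot u\,(-r,r,-v)+(\dot r,0,\dot v),\qquad \mm=\dot\nn-\dot u\,G^\top\nn,\qquad K_\tau=\pds\mm T .
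\]
Then $\pds\nn T=0$ and $\norm T\asymp\rho$. The vectors $\dot T$, $\mm$ and $\dot\mm$ are $O(\rho)$, because $\rho\le2$. For fixed $x$,
\begin{equation}\label{eq:derivs}
\dot Y_\tau=-T-\dot u\,GY_\tau,\qquad \dot H_\tau=-\pds\mm{Y_\tau},\qquad \ddot H_\tau=K_\tau+O(\rho\norm{Y_\tau}).
\end{equation}
In particular, $K_\tau$ is the second derivative of $\tau'\mapsto H_{\tau'}(X(\gamma(\tau)))$ at $\tau'=\tau$. By Lemma~\ref{lem:spiral}, $K_\tau\asymp\rho^2$. Also $|\dot K_\tau|\lesssim\rho^2$.

The orthogonal projector onto $\{\nn,T\}^\perp$ has a bounded derivative. Parallel transport therefore gives an orthonormal basis $\ee_1(\tau),\ee_2(\tau)$ of this plane with bounded derivatives. Define
\[
C_\tau=\left(\frac{\pds\mm{Y_\tau}}{\eta K_\tau},\ \ -\frac{\pds\nn{Y_\tau}}{\eta^2K_\tau},\ \ \frac{\pds{\ee_1}{Y_\tau}}{\eta\rho},\ \ \frac{\pds{\ee_2}{Y_\tau}}{\eta\rho}\right).
\]
The matrix with rows $\mm/\rho,\nn,\ee_1,\ee_2$ is bounded, and its determinant has modulus $\norm\nn K_\tau/(\rho\norm T)\asymp1$. This proves (i) and (ii).

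For (iii), let $\tau'=\tau+q\eta$ and fix $x$ such that $C_{\tau'}(x)=(\xi',\zeta',w')$ has norm at most $1$. On $[\tau,\tau']$, the functions $\rho$ and $K$ vary by factors $1+O(\eta)$, and $\norm{Y(x)}\lesssim\eta\rho$ by (i) and \eqref{eq:derivs}. Hence $\ddot H=K_\tau(1+O(\eta))$ on this interval. Integrating backward from $\dot H_{\tau'}=-\eta K_{\tau'}\xi'$ and $H_{\tau'}=\eta^2K_{\tau'}\zeta'$ yields
\[
\xi_\tau(x)=\xi'+q+O(\eta),\qquad \zeta_\tau(x)=\zeta'+q\xi'+q^2/2+O(\eta).
\]
Since $\pds{\ee_i}T=0$, the derivative of $\pds{\ee_i}{Y}$ is $O(\eta\rho)$. So $w_\tau(x)=w'+O(\eta)$. These are the components of $P^q(\xi',\zeta',w')+O(\eta)$. \qed

\subsection{Proof of Proposition~\ref{prop:interp}}\label{app:interp}

We take $\Uc$ inside a fixed bounded neighborhood of the planar run in which the $\zeta$-components of the gradients stay below a negative constant and $\hat d_i\le2D_i$. This is possible by Proposition~\ref{prop:planar}, and it gives the first inequality in \eqref{eq:extra}. We will choose, in this order, a large integer $n_0$, then $\Uc$, then $\eta\le1/n_0$, and finally $\omega$. Constants in $\lesssim_*$ and $\asymp_*$ may depend on these choices, but not on $\ell$.

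\paragraph{Basic estimates.}
Let $k$ lie in block $n$ and $j$ in block $n'$. The symbols $\tau,u,v,\rho,\Lambda$ refer to $\tau_n$, and their primed versions to $\tau_{n'}$. Put $t=u'-u$. Since $C_\tau(x_k)$ is bounded, Lemma~\ref{lem:chart}(i) gives
\begin{equation}\label{eq:near}
\norm{Y_\tau(x_k)}\lesssim\eta\rho,\qquad |H_\tau(x_k)|\lesssim\eta^2\rho^2 .
\end{equation}
Note that $\norm{X(0,v)}=1$. For small $\eta$, Lemma~\ref{lem:chart}(i), \eqref{eq:Sbounds} and \eqref{eq:nu} therefore yield
\begin{equation}\label{eq:sizes}
\norm{x_k}\asymp_*e^{-u},\qquad \ell\norm{g_k}\lesssim_*\ell\Lambda e^{-u}\le\rho e^{-u}.
\end{equation}
We have $u\le3+\ell^2k$ and $|u(\tau_0)|\le4$, so the second inequality in \eqref{eq:extra} follows. As $\rho(\tau_0)\asymp1$, the condition number of $DC_{\tau_0}$, and hence that of $B_0$, is $\lesssim_*1$. It remains to prove \eqref{eq:interp}.

Let $(\hat x,\hat g)$ be the point and gradient of the run in $\Uc$ from which $(x_k,g_k)$ is obtained. Then $\pds{g_k}{x-x_k}=\nu_n\pds{\hat g}{C_\tau(x)-\hat x}$ for all $x$. Separating the $\zeta$-component gives
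\begin{equation}\label{eq:bracket}
-\pds{g_k}{x-x_k}=\alpha_k\Big[H_\tau(x)+O\big(\eta^2\rho^2+\eta\rho\norm{Y_\tau(x)}\big)\Big],\qquad \alpha_k\asymp\Lambda e^{-2u}.
\end{equation}
With $Y'=Y_{\tau'}(x_j)$, we also have
\begin{equation}\label{eq:transfer}
Y_\tau(x_j)=S_t\big(X(0,v')+Y'\big)-X(0,v),\qquad H_\tau(x_j)=H_\tau\big(X(u',v')\big)-\pds{S_t^\top\nn(v)}{Y'} .
\end{equation}

If $|n-n'|\ge2$, then $|f_k-f_j|\asymp\eta\,|\int_\tau^{\tau'}\Lambda e^{-2u}\rho^2|$ by \eqref{eq:nu}. The function $\Lambda$ decreases and is at least $1$. Moreover $e^{-2u(\sigma)}\asymp e^{-2\ell^2\sigma}$ and $\int_\tau^\infty e^{-2\ell^2(\sigma-\tau)}\rho(\sigma)^2\,d\sigma\lesssim1$. With $I=\min\{1,|\int_\tau^{\tau'}\rho^2|\}$, it follows that
\begin{equation}\label{eq:values}
f_k-f_j\lesssim\eta\Lambda e^{-2u}I,\qquad\text{and}\qquad f_j-f_k\gtrsim\eta e^{-2u'}\ \text{ if } t\le-10 .
\end{equation}
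The first bound is trivial when $j<k$. For the second, $t\le-10$ forces $\tau-\tau'\ge4\ell^{-2}$, and $\rho\ge\ell$ everywhere.

We now distinguish four cases. In the first three, $|n-n'|\ge n_0$.

\paragraph{Case 1: $|t|\le10$.}
Let $\Delta=\norm{\gamma(\tau')-\gamma(\tau)}$ and $m=\min\{1,|\tau'-\tau|\}\ge n_0\eta$. Since $I\gtrsim m(\rho+\rho')^2$, Lemma~\ref{lem:curve}(iii) gives
\begin{equation}\label{eq:far}
\eta I\lesssim\Delta^2/n_0,\qquad \eta(\rho+\rho')\lesssim\Delta/n_0 .
\end{equation}
Use \eqref{eq:near} for $x_j$ in \eqref{eq:transfer}, together with $\norm{S_t^\top\nn(v)-\nn(v')}\lesssim\Delta$. This shows that $\norm{Y_\tau(x_j)}\lesssim\Delta$ and
\[
\big|H_\tau(x_j)-H_\tau(X(u',v'))\big|\lesssim\eta^2\rho'^2+\eta\rho'\Delta\lesssim\Delta^2/n_0 .
\]
By Lemma~\ref{lem:spiral}, $H_\tau(X(u',v'))\gtrsim\Delta^2$. All error terms in \eqref{eq:bracket}, and the loss $f_k-f_j$ in \eqref{eq:values}, contribute $O(\Lambda e^{-2u}\Delta^2/n_0)$ to $e_{kj}$. We fix $n_0\ge2$ so large that $e_{kj}\gtrsim\Lambda e^{-2u}\Delta^2$. On the other hand, \eqref{eq:Sbounds}, \eqref{eq:sizes} and \eqref{eq:far} give $\norm{x_j-x_k}+\ell\norm{g_j-g_k}\lesssim_*e^{-u}\Delta$. This proves \eqref{eq:interp}.

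\paragraph{Case 2: $t\ge10$, or $j=\infty$.}
By \eqref{eq:Sbounds} and \eqref{eq:transfer}, $\norm{Y_\tau(x_j)}\lesssim1$, and $H_\tau(x_j)$ is within $O(\eta)$ of $H_\tau(X(u',v'))\gtrsim1$. For $j=\infty$ we have $\norm{Y_\tau(0)}=H_\tau(0)=1$. So \eqref{eq:bracket} and \eqref{eq:values} give $e_{kj}\gtrsim\Lambda e^{-2u}$ for small $\eta$. By \eqref{eq:sizes}, this proves \eqref{eq:interp}.

\paragraph{Case 3: $t\le-10$, or $k=\infty$.}
By \eqref{eq:sizes}, it suffices to show that $e_{kj}\gtrsim\eta e^{-2u'}$. For $k=\infty$ we have $e_{kj}=f_j$, and \eqref{eq:values} applies. Otherwise the bracket in \eqref{eq:bracket}, taken at $x=x_j$, equals $H_\tau(X(u',v'))+O(\eta|t|e^{|t|})$.

If $t\ge-1/\omega$, the bracket is non-negative for small $\eta$ by Lemma~\ref{lem:spiral}. Then $e_{kj}\ge f_j-f_k\gtrsim\eta e^{-2u'}$.

If $t<-1/\omega$, the bracket is $O(|t|e^{|t|})$ by \eqref{eq:Sbounds}. Here $\tau\ge\tau_0+4\ell^{-2}\ge0$, so $\Lambda\le\sqrt2$ and
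\[
|\pds{g_k}{x_j-x_k}|\lesssim e^{-2u'}|t|e^{-|t|}\le e^{-2u'}\,\omega^{-1}e^{-1/\omega}.
\]
Once $\eta$ has been fixed, we take $\omega$ so small that this term is at most $(f_j-f_k)/2$. No other choice depends on $\omega$.

\paragraph{Case 4: $|n-n'|<n_0$ and $j\neq k$.}
The map $C_\tau\circ C_{\tau'}^{-1}$ is a product of fewer than $n_0$ of the maps $A_i$ or their inverses. As $\eta\to0$, it tends to $P^{q(n'-n)}$, and the ratios $\nu_i/\nu_n$ for the blocks in between tend to $1$. The convergence is uniform in $n$, $\ell$ and $\omega$. Hence $e_{kj}/\nu_n$ is within $1/12$ of $\bar e_{kj}$ when $\Uc$ and $\eta$ are small enough. Proposition~\ref{prop:planar}(iii) gives
\[
e_{kj}\ge\nu_n/12\gtrsim\eta^2\rho^2e^{-2u}.
\]
Since $\norm{C_\tau(x_j)}\lesssim_*1$, Lemma~\ref{lem:chart}(i) and \eqref{eq:sizes} give $\norm{x_j-x_k}+\ell\norm{g_j-g_k}\lesssim_*\rho e^{-u}$. This proves \eqref{eq:interp} in the last case. \qed

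\section{Proofs of Section~\ref{sec:ext}}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Let $\Psi_k=\tr(B_k/L)-\log\det(B_k/L)-N\ge0$, so that $\Psi_0\le N\log\kappa$. Put $d_k=-\pds{g_k}{s_k}$, and note that $B_ks_k=-t_kg_k$. We use $\norm{y_k}^2\le L\pds{y_k}{s_k}$, the inequality $1-a\le-\log a$, and $\pds{y_k}{s_k}\ge(1-c_2)d_k$. They give
\[
\Psi_{k+1}-\Psi_k=\frac{\norm{y_k}^2}{L\pds{y_k}{s_k}}-\frac{t_k\norm{g_k}^2}{Ld_k}-\log\frac{\pds{y_k}{s_k}}{t_kd_k}\le\log\frac{Ld_k}{(1-c_2)\norm{g_k}^2}.
\]
Let $E_k=f(x_k)-f(\xs)$. Since $E_k-E_{k+1}\ge c_1d_k$ and $\norm{g_k}^2\ge2\mu E_k$, we get
\[
\log\frac{E_k}{E_{k+1}}\ge1-\frac{E_{k+1}}{E_k}\ge\frac{2c_1(1-c_2)}{\kappa}\,e^{\Psi_{k+1}-\Psi_k}.
\]
By the inequality of arithmetic and geometric means, the first $k$ exponentials sum to at least $ke^{-\Psi_0/k}\ge k/e$. \qed

\subsection{Proof of Corollary~\ref{cor:ext}}\label{app:ext}

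Let $f$ and the run be those of Theorem~\ref{thm:main}, with $\xs=0$.

(i) Suppose that $h$ has the constant gradient $a$ on an open ball with center $z$. Choose $\sigma>0$ so small that this ball contains all points $z+\sigma x_k$, and take the smooth term $\sigma^2f((x-z)/\sigma)-\pds ax$. Then $z$ minimizes $F$. By induction, the matrices are the same $B_k$, and $z+\sigma x_{k+1}$ is a stationary point of the $k$-th proximal subproblem and of $F$ on the search line. By convexity it minimizes both.

(ii) We use Dixon's argument \cite{Dixon}. Suppose that the current matrix is $B_k+\alpha_kg_kg_k^\top/d_k$ with $\alpha_k\ne-1$. It is non-singular and maps $s_k$ to $-(1+\alpha_k)g_k$, so the exact line search returns $x_{k+1}$. Substitution in the update formulas shows that the next matrix has the same form, with
\[
\alpha_{k+1}=(1+\alpha_k)\frac{d_{k+1}}{d_k}\quad\text{for DFP},\qquad \alpha_{k+1}=-\Big(1+\frac1{\alpha_k}\Big)\frac{d_{k+1}}{d_k}\quad\text{for SR1, if }\alpha_k\ne0 .
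\]
For DFP take $\alpha_0=0$. For SR1, each $\alpha_k$ is an invertible M\"obius function of $\alpha_0$. So all but countably many $\alpha_0\in(0,1)$ give $\alpha_k\notin\{0,-1\}$ for every $k$. For such an $\alpha_0$ the initial matrix has condition number at most $2$. A linear change of variables turns it into the identity and changes only the constants.

(iii) Apply the theorem with $\kappa/4$ and mollify $f$. The mollified function stays in $\Fc_{\mu,L}$, and it tends to $f$ in $C^1$ on compact sets as the radius of the mollifier tends to zero. Restore the values and gradients at $x_0,\dots,x_{\bar k+1}$ and $\xs$ by adding affine functions multiplied by fixed bump functions with disjoint supports. This correction tends to zero in $C^2$. For a small radius, the result lies in $\Fc_{\mu/2,2L}$ and has the same minimizer and the same run up to $x_{\bar k+1}$.

(iv) Take $\kappa=\max\{k,\kappa_0\}$ in \eqref{eq:lower} and use $f(x_k)-f(\xs)\ge\frac{L}{2\kappa}\norm{x_k-\xs}^2$. \qed

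\begin{thebibliography}{99}\small

\bibitem{AS} A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{Assouad} P.~Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France, 111 (1983), pp.~429--448.

\bibitem{BFO} S.~Becker, J.~Fadili, and P.~Ochs, \emph{On quasi-Newton forward--backward splitting: proximal calculus and convergence}, SIAM J. Optim., 29 (2019); arXiv:1801.08691.

\bibitem{BN} R.~H. Byrd and J.~Nocedal, \emph{A tool for the analysis of quasi-Newton methods with application to unconstrained minimization}, SIAM J. Numer. Anal., 26 (1989), pp.~727--739.

\bibitem{Dai} Y.-H. Dai, \emph{A perfect example for the BFGS method}, Math. Program., 138 (2013), pp.~501--530.

\bibitem{DJYZ} L.~Ding, Q.~Jin, J.~Yang, and B.~Zhou, \emph{On the complexity of BFGS method for smooth convex optimization without strong convexity}, arXiv:2608.16009, 2026.

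\bibitem{Dixon} L.~C.~W. Dixon, \emph{Quasi-Newton algorithms generate identical points}, Math. Program., 2 (1972), pp.~383--387.

\bibitem{GTD} B.~Goujaud, A.~Taylor, and A.~Dieuleveut, \emph{Provable non-accelerations of the heavy-ball method}, arXiv:2307.11291, 2023.

\bibitem{JJM} Q.~Jin, R.~Jiang, and A.~Mokhtari, \emph{Non-asymptotic global convergence analysis of BFGS with the Armijo--Wolfe line search}, in Advances in Neural Information Processing Systems 37, 2024.

\bibitem{LSS} J.~D. Lee, Y.~Sun, and M.~A. Saunders, \emph{Proximal Newton-type methods for minimizing composite functions}, SIAM J. Optim., 24 (2014), pp.~1420--1443.

\bibitem{LLW} B.~Liu, C.~Li, and Z.~Wen, \emph{The minimum Q-order of BFGS with exact line search is one}, arXiv:2609.00596, 2026.

\bibitem{Masc} W.~F. Mascarenhas, \emph{The divergence of the BFGS and Gauss Newton methods}, Math. Program., 147 (2014), pp.~253--276.

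\bibitem{MP} A.~Mokhtari and F.~Patitucci, \emph{Improved gradient complexity for quasi-Newton proximal extragradient methods via certified curvature reuse}, arXiv:2610.40608, 2026.

\bibitem{NY} A.~S. Nemirovski and D.~B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.

\bibitem{Powell} M.~J.~D. Powell, \emph{Some global convergence properties of a variable metric algorithm for minimization without exact line searches}, in Nonlinear Programming, SIAM--AMS Proc. 9, 1976, pp.~53--72.

\bibitem{RN} A.~Rodomanov and Yu.~Nesterov, \emph{New results on superlinear convergence of classical quasi-Newton methods}, J. Optim. Theory Appl., 188 (2021), pp.~744--769.

\bibitem{THG} A.~B. Taylor, J.~M. Hendrickx, and F.~Glineur, \emph{Smooth strongly convex interpolation and exact worst-case performance of first-order methods}, Math. Program., 161 (2017), pp.~307--345.

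\bibitem{WFO} S.~Wang, J.~Fadili, and P.~Ochs, \emph{Global non-asymptotic super-linear convergence rates of regularized proximal quasi-Newton methods on non-smooth composite problems}, arXiv:2410.11676, 2024.

\bibitem{Whitney} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J., 1 (1935), pp.~514--517.

\bibitem{Xie} Y.~Xie, \emph{BFGS on convex nonsmooth functions: convergence and failure}, arXiv:2611.39599, 2026.

\end{thebibliography}

\end{document}
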